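# A SHORT CONSTRUCTION OF THE BLOW-ANALYTIC RETRACTION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $f$ be a proper real or complex analytic function whose generic fibres are smooth. Parusiński obtained a subanalytic retraction onto $f^{-1}(0)$ from an analytic flow on an oriented blow-up, and identified its specialization maps with the projection of the boundary of that blow-up. We give a short proof that treats both fields at once. The vector field is given by one formula, and the properties of the retraction are read off from one analytic map onto a smooth level of $|f|$. We also show that one clause of the complex statement, independence of the argument of the parameter, holds in general only up to homotopy.

## 0. Introduction

Let $f\colon\mathcal X\to\Delta$ be a proper real or complex analytic function with smooth generic fibres $\mathcal X_\delta=f^{-1}(\delta)$. A retraction $r$ of a neighbourhood of $\mathcal X_0$ onto $\mathcal X_0$ restricts to *specialization maps* $r_\delta\colon\mathcal X_\delta\to\mathcal X_0$. Parusiński [P, Theorems 3.9 and 4.3] constructed a subanalytic $r$ for which these maps can be described up to piecewise analytic isomorphism in terms of a resolution of $f$. In this paper we give a simpler proof of his theorem.

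The topological content of the theorem is classical. The oriented blow-up along a divisor with normal crossings was used by A'Campo [A'C], and Clemens [Cl] patched local retractions onto such a divisor. Nakayama and Ogus [NO] proved a very general topological triviality theorem for these blow-ups; see [PP] for a survey. The most direct argument we know is the straightening of corners, in which the flow of an inward vector field identifies the boundary with a nearby level. It belongs to the theory of manifolds with corners [Do], and Rau [R, §4] wrote it out for real semi-stable degenerations. These arguments produce homeomorphisms, and do not give the analytic and subanalytic conclusions of [P].

To get those conclusions, [P] attaches to each component of the divisor a vector field satisfying an exact identity with $f$. These fields are found locally, in three cases, and are glued by Cartan's Theorem B. The time at which the flow hits the boundary is not analytic, and is studied through a normal form at the corners. The complex case is then reduced to the real one by a further blowing-up.

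We keep the blow-up and the use of a flow from [A'C] and [P], and the topological outline is that of [R]. Two observations replace the steps just listed. First, it suffices that the field point inwards and preserve $\arg f$, and such a field is obtained by inverting one Gram matrix. (Inward Nash vector fields on manifolds with corners are constructed from local ones, for another purpose, in [CF].) Secondly, we follow the flow *away* from the central fibre, up to a smooth level of $|f|$. The resulting map $h$ is analytic even at the corners, and on the blow-up the retraction $x\mapsto q$ is defined by the analytic equation $h(x)=h(q)$. Apart from the resolution, which is part of the data, the only substantial result we use is the existence of analytic Riemannian metrics, which [P] also needs.

Sections 1 and 2 fix the terminology, and Section 3 contains the whole proof. We obtain every assertion of the two theorems of [P] except one, which is false as stated. According to [P, Theorem 4.3(ii)], the complex specialization $r_\delta$ is independent of $\delta$ up to analytic isomorphism. We prove this when $\arg\delta$ is fixed, and up to homotopy in general. Section 4 gives families for which no retraction satisfying the rest of the theorem has the stronger property.

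## 1. Metrics on real analytic manifolds

Throughout, $\mathbf K$ is $\mathbf R$ or $\mathbf C$, and $S=\{\zeta\in\mathbf K;\ |\zeta|=1\}$. "Analytic" alone means real analytic. A map on a subset of a manifold is analytic if it extends analytically near each point of that subset.

By Grauert's theorem [Gr], every connected paracompact analytic manifold embeds analytically in a Euclidean space. Hence *every paracompact analytic manifold has an analytic Riemannian metric*.

It follows that an analytic $\mathbf K$-line bundle has an analytic Euclidean or Hermitian norm. Indeed, take a metric on the total space and restrict it to the vertical vectors along the zero section. If $\mathbf K=\mathbf C$, replace $\|v\|^2$ by $\|v\|^2+\|iv\|^2$.

We shall also use that the flow of an analytic vector field is analytic, and that the image of a compact semianalytic set by an analytic map is subanalytic.

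## 2. Piecewise analytic isomorphisms

We follow the terminology of [P, §2]. A *quadrant* of $\mathbf R^n$ is a set given by conditions $x_i=0$, $x_i>0$ or $x_i<0$ on some of the coordinates. A subset of an analytic manifold is a *local quadrant* if it is a quadrant in some analytic chart around each point of its closure. A stratification has *normal crossings* if its strata are local quadrants.

**Definition 2.1.** A *piecewise analytic isomorphism* between two sets stratified with normal crossings is a homeomorphism that maps strata onto strata and is an analytic isomorphism on the closure of each stratum.

Such a map satisfies [P, Definition 2.3], where analyticity is required only on the closures of local components of strata.

## 3. Construction of the retraction

Let $\Delta\subset\mathbf K$ be an open interval or disc centred at $0$, and let $f\colon\mathcal X\to\Delta$ be a proper $\mathbf K$-analytic function with smooth generic fibres. As in [P], we fix a proper modification $\sigma\colon M\to\mathcal X$ such that:

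(1) $M$ is nonsingular and $\sigma$ is an isomorphism over $\mathcal X\setminus\mathcal X_0$;

(2) $f\circ\sigma$ is globally normal crossings.

Condition (2) means the following. The set $X=\sigma^{-1}(\mathcal X_0)$ is a union of nonsingular connected hypersurfaces $V_1,\dots,V_k$, with multiplicities $a_i\ge1$. Near each $p\in M$ there are coordinates $((z_i)_{i\in I},z')$, where $I=\{i;\ p\in V_i\}$, in which

$$V_i=\{z_i=0\}\quad(i\in I),\qquad f\circ\sigma=g\prod_{i\in I}z_i^{a_i},\qquad g\text{ nowhere zero}.\tag{3.1}$$

We assume $k\geq1$, since otherwise the nearby fibres are empty.

**3.1. Basic idea.** Take $f=xy$ on the quadrant $x,y\ge0$, and the field $\partial/\partial x+\partial/\partial y$. Its trajectories are the lines $x-y=u$. The projection along them onto the boundary is $(\max(u,0),\max(-u,0))$, which is not analytic. The projection onto the level $xy=\varepsilon$ is

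$$h(x,y)=\tfrac12\bigl(\sqrt{u^2+4\varepsilon}+u,\ \sqrt{u^2+4\varepsilon}-u\bigr).$$

This map is analytic, and it is bijective on every level of $f$, including the boundary. We shall construct such a map in general.

**3.2. The oriented blow-up.** Let $L_i$ be the line bundle of the divisor $V_i$ and let $\mathbf e_i$ be its canonical section. Choose analytic norms on the $L_i$. By (3.1), the quotient $|f\circ\sigma|/\prod\|\mathbf e_i\|^{a_i}$ extends to a positive analytic function on $M$. After multiplying the norm of $L_1$ by the $a_1$-th root of this function, we have

$$|f\circ\sigma|=\prod_i\|\mathbf e_i\|^{a_i}.\tag{3.2}$$

We now write each section in polar form, allowing negative radii. Put

$$N=\{(p,u,\rho);\ p\in M,\ u_i\in (L_i)_p,\ \|u_i\|=1,\ \rho_i\in\mathbf R,\ \mathbf e_i(p)=\rho_iu_i\ \ (1\le i\le k)\}.$$

The projection $\pi\colon N\to M$ is proper, since $|\rho_i|=\|\mathbf e_i\|$. Define

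$$\sigma'=\sigma\circ\pi,\qquad F=\prod_i\rho_i^{a_i},\qquad M'=\{\rho_1\ge0,\dots,\rho_k\ge0\},\qquad X'=M'\cap\{F=0\}.$$

For $q\in X'$ let $I(q)=\{i;\ \rho_i(q)=0\}$.

**Lemma 3.1.** *$N$ is an analytic manifold, and $\pi\colon M'\setminus X'\to M\setminus X$ is an analytic isomorphism. There is an analytic map $\alpha\colon N\to S$ with $f\circ\sigma'=\alpha F$. For each $q\in X'$, the map $(\alpha,(\rho_i)_{i\in I(q)})$ to $S\times\mathbf R^{I(q)}$ is a submersion at $q$.*

*Proof.* Work over a chart (3.1). For $i\in I$ the section $\ell_i=\mathbf e_i/z_i$ is a frame. Write $u_i=\zeta_i\ell_i/\|\ell_i\|$ and $\rho_i=s_i\|\ell_i\|$. The $i$-th equation of $N$ becomes

$$z_i=s_i\zeta_i,\qquad s_i\in\mathbf R,\quad\zeta_i\in S.\tag{3.3}$$

For $j\notin I$ the equation gives $\rho_j=\pm\|\mathbf e_j\|$ and $u_j=\mathbf e_j/\rho_j$. Thus $N$ is a disjoint union of sheets, one for each choice of these signs, and each sheet has coordinates $((s_i,\zeta_i)_{i\in I},z')$. The set $M'$ is the part $\{s_i\ge0,\ i\in I\}$ of the sheet with positive signs. This proves the first sentence.

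By (3.2), $F=\pm|g|\prod s_i^{a_i}$ on each sheet. So $(f\circ\sigma')/F$ extends analytically from the dense set $\{F\ne0\}$, by the formula

$$\alpha=\pm\frac g{|g|}\prod_{i\in I}\zeta_i^{a_i}.$$

Finally, centre the chart at $\pi(q)$, so that $I=I(q)$. At $q$ all the $s_i$ vanish, and the forms $d\rho_i=\|\ell_i\|\,ds_i$, $i\in I$, are independent. This suffices if $\mathbf K=\mathbf R$. If $\mathbf K=\mathbf C$, rotating one $\zeta_i$ fixes $\pi(q)$ and all the $\rho_j$, and turns $\alpha$ with speed $a_i\ne0$. $\square$

By (3.3), $M'$ is obtained from $M$ by passing to polar coordinates along each $V_i$. It is therefore the *oriented blow-up* of $M$ along $X$: the cut of [P, §3.2] if $\mathbf K=\mathbf R$, and the space $M'_{\mathbf R}$ of [P, §4] if $\mathbf K=\mathbf C$. We stratify its boundary $X'$ by the local quadrants $X'_I=\{q\in X';\ I(q)=I\}$.

**3.3. The vector field and its flow.** Put $a=a_1+\dots+a_k$.

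**Lemma 3.2.** *There are an analytic vector field $\mathbf w$ on a neighbourhood $W$ of $X'$ in $N$, and $\varepsilon>0$, such that $B=M'\cap\{F\le\varepsilon\}$ is a compact subset of $W$ and*

(a) *$\alpha$ is a submersion on $W$, and $\mathbf w$ is tangent to its fibres;*

(b) *$\mathbf w\rho_i=1$ wherever $\rho_i=0$;*

(c) *$\mathbf w(F^{1/a})\ge1/2$ on $B\setminus X'$.*

*Proof.* Choose an analytic metric on $N$. Near $X'$ the map $\alpha$ is a submersion; let $\nabla$ denote the gradient along its fibres. Consider the analytic $k\times k$ matrix

$$G=\bigl(\langle\nabla\rho_i,\nabla\rho_j\rangle\bigr)+\operatorname{diag}(\rho_1^2,\dots,\rho_k^2).$$

Its quadratic form is $\|\sum t_i\nabla\rho_i\|^2+\sum t_i^2\rho_i^2$. At $q\in X'$ the vectors $\nabla\rho_i$, $i\in I(q)$, are independent by Lemma 3.1, and the other $\rho_j$ are nonzero. So $G$ is positive definite on a neighbourhood $W$ of $X'$. On $W$ define

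$$\mathbf w=\sum_i\lambda_i\nabla\rho_i,\qquad\text{where}\quad\lambda=G^{-1}(1,\dots,1)^T.\tag{3.4}$$

Then (a) holds, and $\mathbf w\rho_i=1-\lambda_i\rho_i^2$, which gives (b).

Write $\varphi=F^{1/a}=\prod\rho_i^{b_i}$, with $b_i=a_i/a$. On $(M'\setminus X')\cap W$ the inequality of arithmetic and geometric means gives $\sum b_i/\rho_i\ge1/\varphi$. Hence

$$\mathbf w\varphi=\varphi\sum_i b_i\Bigl(\frac1{\rho_i}-\lambda_i\rho_i\Bigr)\ \ge\ 1-\varphi\sum_ib_i\lambda_i\rho_i.$$

The right-hand side is continuous on $M'\cap W$ and equals $1$ on $X'$. Since $f\circ\sigma'$ is proper, the sets $M'\cap\{F\le\varepsilon\}$ are compact for small $\varepsilon$, and they shrink to $X'$. Any sufficiently small $\varepsilon$ will therefore do. $\square$

Put $B_c=B\cap\{F=c\}$ for $0\le c\le\varepsilon$, and $Y=B_\varepsilon$. Then $B_0=X'$. For $c>0$, (c) shows that $B_c$ is a nonsingular hypersurface transverse to $\mathbf w$.

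**Lemma 3.3.** *$B$ is a disjoint union of compact arcs of trajectories of $\mathbf w$, along each of which $F$ increases strictly from $0$ to $\varepsilon$. Let $h\colon B\to Y$ send each point to the end of its arc. Near each point of $B$, the map $h$ extends to an analytic submersion $\tilde h$ from an open subset of $N$ to $Y$, with $\ker d\tilde h=\mathbf R\mathbf w$.*

*Proof.* Let $\Phi_t$ be the flow. For $x\in B$, let $J$ be the largest interval containing $0$ on which $\Phi_t(x)\in B$. By (b), a trajectory through a point of $X'$ lies outside $M'$ just before that point, and in $B\setminus X'$ just after it. So $X'$ can be met only at the left end of $J$, and (c) applies everywhere else. Thus $F$ increases strictly, and $J$ has length at most $2\varepsilon^{1/a}$. As $B$ is compact, $J$ is closed, and both ends of the arc lie on the frontier $X'\cup Y$ of $B$. By the maximality of $J$, the last point is not in $X'$ and the first is not in $Y$. This proves the first assertion.

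Let $h(x_0)=\Phi_{t_0}(x_0)$. Since $\mathbf wF>0$ on $Y$, the implicit function theorem shows that, for $x\in N$ near $x_0$, the equation $F(\Phi_t(x))=\varepsilon$ has a unique solution $t(x)$ near $t_0$, and that $t(x)$ is analytic. Put $\tilde h(x)=\Phi_{t(x)}(x)$. The arc of $x_0$ avoids $Y$ before time $t_0$. So, by continuity of the flow, for $x\in B$ near $x_0$ the time $t(x)$ is the first nonnegative time at which the trajectory of $x$ meets $Y$. Hence $\tilde h$ extends $h$.

The map $\tilde h$ is locally constant along trajectories, and $d\tilde h=d\Phi_{t(x)}+\mathbf w\,dt$. Since $d\Phi_{t(x)}$ is invertible and preserves $\mathbf w$, the kernel of $d\tilde h$ is exactly $\mathbf R\mathbf w$. As $Y$ is a hypersurface, $\tilde h$ is a submersion. $\square$

**Proposition 3.4.** *For $0\le c\le\varepsilon$, the restriction $h_c\colon B_c\to Y$ of $h$ is a homeomorphism preserving $\alpha$. For $c>0$ it is an analytic isomorphism. The sets $h_0(X'_I)$ stratify $Y$ with normal crossings, and $h_0$ is a piecewise analytic isomorphism.*

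*Proof.* Each arc meets each $B_c$ exactly once. So $h_c$ is a continuous bijection of compact sets, hence a homeomorphism. It preserves $\alpha$ by (a).

By Lemma 3.3, $\tilde h$ restricts to a local analytic isomorphism on every nonsingular analytic hypersurface transverse to $\mathbf w$. This applies to $B_c$ for $c>0$. By (b), it also applies to $H_i=\{\rho_i=0\}$.

Let $q$ be in the closure of $X'_I$, and choose $i\in I$. Near $q$, the stratum $X'_I$ is a quadrant of $H_i$. Since $h_0$ is a homeomorphism, the germ of $h_0(X'_I)$ at $h(q)$ is the image of this quadrant under the analytic isomorphism $\tilde h\colon(H_i,q)\to(Y,h(q))$. So $h_0(X'_I)$ is a local quadrant. The same isomorphism and its inverse extend $h_0$ and $h_0^{-1}$ from the closures of the two strata. $\square$

**3.4. The retraction.** Shrink $\mathcal X$ to $\{|f|\le\varepsilon\}$, and put $\mathcal X_{c,\mathbf R}=\{|f|=c\}$ for $0<c\le\varepsilon$. By Lemma 3.1, $\sigma'$ identifies $B\setminus X'$ with $\mathcal X\setminus\mathcal X_0$. It thereby identifies $B_c$ with $\mathcal X_{c,\mathbf R}$, and $\alpha$ with $f/|f|$. The map

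$$r'=h_0^{-1}\circ h\colon B\to X'$$

is the retraction along the trajectories of $-\mathbf w$. Define $r\colon\mathcal X\to\mathcal X_0$ by

$$r|_{\mathcal X_0}=\mathrm{id},\qquad r(\sigma'(x))=\sigma'(r'(x))\quad\text{for }x\in B.\tag{3.5}$$

The two prescriptions agree because $r'$ is the identity on $X'$. Let $r_{c,\mathbf R}$ and $r_\delta$ denote the restrictions of $r$ to $\mathcal X_{c,\mathbf R}$ and to $\mathcal X_\delta$, where $0<|\delta|\le\varepsilon$.

**Theorem 3.5.** *Let $f$ be a proper real or complex analytic function with smooth generic fibres, and let $\sigma$ be any modification satisfying (1) and (2). Then (3.5) defines a continuous retraction with the following properties.*

(i) *The maps $r$, $r_{c,\mathbf R}$ and $r_\delta$ are subanalytic.*

(ii) *For all $c,c'\in(0,\varepsilon]$ there is an analytic isomorphism $\psi\colon\mathcal X_{c,\mathbf R}\to\mathcal X_{c',\mathbf R}$, preserving $f/|f|$, such that $r_{c',\mathbf R}\circ\psi=r_{c,\mathbf R}$. In particular, $r_\delta$ and $r_{\delta'}$ differ by an analytic isomorphism $\mathcal X_\delta\to\mathcal X_{\delta'}$ whenever $\delta'/\delta>0$.*

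(iii) *For each $c\in(0,\varepsilon]$ there is a piecewise analytic isomorphism $\chi\colon\mathcal X_{c,\mathbf R}\to X'$ such that*
$$r_{c,\mathbf R}=\sigma'\circ\chi,\qquad f/|f|=\alpha\circ\chi.$$
*In particular, if $\sigma'|_{X'}$ is locally topologically trivial over the strata of a stratification of $\mathcal X_0$, then so is $r_{c,\mathbf R}$.*

*Proof.* Since $h$ is analytic, the set

$$Z=\{(x,q)\in B\times X';\ h(x)=h(q)\}$$

is compact and semianalytic. The graph of $r$ is the union of $(\sigma'\times\sigma')(Z)$ and the diagonal of $\mathcal X_0$. It is therefore subanalytic. It is also compact, so $r$ is continuous. To get the graphs of $r_{c,\mathbf R}$ and $r_\delta$, omit the diagonal and add to $Z$ the equation $F(x)=c$ or $f(\sigma'(x))=\delta$. This proves (i).

On $B_c$ we have $r_{c,\mathbf R}=\sigma'\circ h_0^{-1}\circ h_c$. By Proposition 3.4, (ii) holds with $\psi=h_{c'}^{-1}\circ h_c$, and (iii) holds with $\chi=h_0^{-1}\circ h_c$, where $B_c$ is stratified by the sets $h_c^{-1}(h_0(X'_I))$. $\square$

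If $\mathbf K=\mathbf R$ and $f\ge0$, this is [P, Theorem 3.9]; we have not needed the condition on the sign. If $\mathbf K=\mathbf C$, it is [P, Theorem 4.3], except for the comparison of $r_\delta$ and $r_{\delta'}$ when $\arg\delta\ne\arg\delta'$.

## 4. Complex case: varying the argument

Let $\mathbf K=\mathbf C$. This section deals with the remaining comparison, and is not needed for Theorem 3.5.

**4.1. Invariance up to homotopy.**

**Corollary 4.1.** *For all $\delta,\delta'$ with $0<|\delta|,|\delta'|\le\varepsilon$ there is an analytic isomorphism $\psi\colon\mathcal X_\delta\to\mathcal X_{\delta'}$ such that $r_{\delta'}\circ\psi$ is homotopic to $r_\delta$.*

*Proof.* By Theorem 3.5(ii) we may assume $|\delta|=|\delta'|=c$. The field $\mathbf w$ is tangent to the fibres of the submersion $\alpha$ and transverse to $B_c$, so $\alpha|_{B_c}$ is a submersion. Write it locally as $e^{i\theta}$. The field $\operatorname{grad}\theta/\|\operatorname{grad}\theta\|^2$ is well defined and analytic on the compact manifold $B_c$. Its flow gives analytic isomorphisms $\psi_t\colon\mathcal X_\delta\to\mathcal X_{e^{it}\delta}$, and $r\circ\psi_t$ is the required homotopy. $\square$

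**4.2. A family of conics.** The homotopy in Corollary 4.1 cannot be replaced by an equality. The underlying obstruction is known: the monodromies of the strata of $X'$ do not fit together, which is why A'Campo inserts simplices at the corners; see [A'C] and [CFP, §5]. We check it on the family

$$M=\{([x:y:z],\delta)\in\mathbf P^2\times\Delta;\ xy=\delta z^2\},$$

where $\Delta$ is the unit disc and $f$ is the second projection. The surface $M$ is nonsingular, and $X$ consists of two lines meeting at a node $0$. Near the node, $f=xy$.

**Proposition 4.2.** *Let $\mathcal X=M$ and $\sigma=\mathrm{id}$. Let $r$ be any retraction satisfying Theorem 3.5(iii), even with $\chi$ only a homeomorphism. If $r_{\delta'}\circ\psi=r_\delta$ for some homeomorphism $\psi\colon\mathcal X_\delta\to\mathcal X_{\delta'}$, then $\delta'/\delta>0$.*

*Proof.* Put $\zeta=\delta/|\delta|$. By (iii), $r_\delta$ is identified with the projection $X'\cap\alpha^{-1}(\zeta)\to X$. In the polar coordinates $x=s_1\zeta_1$, $y=s_2\zeta_2$, its source is $\{s_1s_2=0,\ \zeta_1\zeta_2=\zeta\}$. So each point of $X\setminus\{0\}$ near the node has exactly one preimage.

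Take two arcs tending to $0$, one in each punctured axis, along which $x/|x|\to u$ and $y/|y|\to v$ respectively. Their lifts converge to the points over $0$ with $(\zeta_1,\zeta_2)=(u,\zeta/u)$ and $(\zeta/v,v)$. Therefore

$$\text{the lifts of the two arcs by }r_\delta\text{ have the same limit}\iff uv=\delta/|\delta|.\tag{4.1}$$

The left-hand condition is unchanged when $r_\delta$ is composed with a homeomorphism of its source. Hence $\delta/|\delta|=\delta'/|\delta'|$. $\square$

For this family, Proposition 4.2 also rules out the compatible trivialization asserted in [P, Corollary 4.5].

**4.3. Automorphisms of the central fibre.** One might read "up to an analytic isomorphism" as also allowing an analytic automorphism of $\mathcal X_0$. Pinching the preceding family at its node excludes this reading too.

Let $\gamma(x)=(x^4,x^6+x^7)$, and define on the unit bidisc $U\subset M$

$$j(x,y)=(xy,\gamma(x),\gamma(y))\in\mathbf C\times(\Delta\times\mathbf C)^2.$$

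The map $\gamma$ is injective on $\Delta$. Indeed, if $\gamma(\omega x)=\gamma(x)$ and $x\neq0$, then $\omega^4=1$ and $\omega^2(1+\omega x)=1+x$. Comparing the signs of the real parts gives $\omega^2=1$, and then $\omega=1$. So $j$ is proper and injective, and it is an immersion outside $0$.

Let $\mathcal X$ be the complex space obtained from $M$ by replacing $U$ with the analytic set $j(U)$. The function $f$ descends to $\mathcal X$. The natural map $\sigma\colon M\to\mathcal X$ is a homeomorphism, and is a modification satisfying (1) and (2).

**Proposition 4.3.** *For this family, let $r$ be any retraction satisfying Theorem 3.5(iii), and let $\delta>0$. Suppose that $r_{\delta'}\circ\psi=\tau\circ r_\delta$, where $\psi$ is a homeomorphism and $\tau$ is a real analytic automorphism of $\mathcal X_0$. Then $\delta'>0$.*

*Proof.* The map $\tau$ fixes the singular point and permutes the two branches, each of which is parametrized by $\gamma$. It sends the positive ray $s\mapsto\gamma(s)$, $s>0$, of either branch to an arc $s\mapsto\gamma(\xi(s))$ in some branch, with $\xi$ continuous. Taylor's formula for an analytic extension of $\tau$ gives

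$$(\xi^4,\ \xi^6+\xi^7)=s^4P+(s^6+s^7)Q+O(s^8),\qquad P,Q\in\mathbf C^2.$$

Here $P\ne0$, because $\tau^{-1}$ is Lipschitz. The first coordinate gives $\xi=O(s)$, and the second then gives $P_2=0$. So $P_1\ne0$, and the first coordinate shows that $\xi=bs+O(s^3)$ with $b\ne0$. The second now yields $b^6=Q_2=b^7$. Thus $b=1$.

Consequently the two positive rays, and also their images by $\tau$, have limiting directions $u=v=1$. By (4.1), the lifts of the rays by $r_\delta$ have the same limit. Applying $\psi$, we see that the lifts of their images by $r_{\delta'}$ have the same limit. By (4.1) again, $\delta'>0$. $\square$
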